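# A short proof of global existence and sharp decay for the two-dimensional Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Wu on small irrotational solutions of the two-dimensional Euler–Poisson system for electrons, with their hypotheses and all their conclusions. The main observation is that Riesz transforms preserve a norm containing one Lorentz boost, measured in $L^p$ with $p>2$. After one normal form transformation, the Leibniz rule then replaces the entire analysis of cubic resonances.

## 1. Introduction

### 1.1 The theorem

In the normalization of [LW], the density perturbation $u$ and the velocity $v$ satisfy, on $\mathbb R^2$,
$$
\partial_tu+\operatorname{div}((1+u)v)=0,\quad 
\partial_tv+\nabla\big(u+\tfrac12u^2+\tfrac12|v|^2\big)=\nabla\psi,\quad 
\Delta\psi=u,\quad \operatorname{curl}v=0 .
$$
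Let $D=-i\nabla$ and $\Lambda=\langle D\rangle=\sqrt{1-\Delta}$. Put $h=\Lambda|D|^{-1}u+i|D|^{-1}\operatorname{div}v$, so that
$$u=|D|\Lambda^{-1}\operatorname{Re}h,\qquad v=-\nabla|D|^{-1}\operatorname{Im}h.$$
The system becomes
$$
(\partial_t-i\Lambda)h=\Lambda\mathcal N,\qquad 
\mathcal N=-|D|^{-1}\operatorname{div}(uv)+\tfrac i2|D|\Lambda^{-1}(u^2+|v|^2). \tag{1.1}
$$
Define
$$
[g]_t=\langle t\rangle\,\||D|^\delta\Lambda g\|_\infty+\langle t\rangle^{1-2\delta}\|\Lambda g\|_{1/\delta}+\|x\Lambda^2e^{-it\Lambda}g\|_{2+\delta},
$$
$$
\|h\|_{X_T}=\sup_{0\le t\le T}\Big([h(t)]_t+\|h(t)\|_{H^{N'}}+\langle t\rangle^{-\delta}\|h(t)\|_{H^N}\Big).
$$

**Theorem.** *Let $0<\delta\le 1/500$, $N\ge8$ and $13/2\le N'<N$. There are $\varepsilon_0,C>0$, depending only on these parameters, with the following property. If*
$$\varepsilon:=\|e^{it\Lambda}h_0\|_{X_\infty}\le\varepsilon_0,$$
*then (1.1) has a unique solution $h\in C([0,\infty);H^N)$ with $h(0)=h_0$. It satisfies $\|h\|_{X_\infty}\le C\varepsilon$, and $e^{-it\Lambda}h(t)$ converges in $H^{N'}$ as $t\to\infty$. The solution is classical and retains any additional Sobolev regularity of $h_0$.*

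The case $N'=N-3/2$ is Theorem 1.1 of [LW], including the value $\delta_*=1/500$ given in the remark after it. Li and Wu take the supremum of each of the five terms separately, which gives an equivalent norm.

### 1.2 Previous results

Guo [G] proved global existence in three dimensions. In two dimensions, Jang [J] treated radial data, and Jang, Li and Zhang [JLZ] constructed wave operators. I know of three proofs of global existence for non-radial data.

* **Li and Wu [LW]** prove the theorem above with $N'=N-3/2$. After a normal form, they treat eight cubic phases case by case. They use time-dependent frequency cutoffs, integrations by parts in frequency, and further full and partial normal forms.
* **Ionescu and Pausader [IP]** independently obtain global existence and $t^{-1}$ decay for localized $H^{30}$ data. They localize in both space and frequency, apply a second normal form to the nonvanishing cubic phases, and analyze the remaining phase separately.
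* **Zheng [Z]** recovers global existence from a result on large tori, using paradifferential calculus and quartic energy estimates. He needs only the weight $\langle x\rangle^{2/3}$, but assumes $N\ge106$ and works with the decay rate $t^{-2/3+}$. This does not give the theorem above.

See Hou and Yin [HY] for related work on quasilinear Klein–Gordon equations with weakly decaying data.

For *local* quadratic Klein–Gordon equations, Ozawa, Tsutaya and Tsutsumi [OTT] avoid cubic resonance analysis by combining Shatah's normal form [Sh] with Klainerman's vector fields [Kl]. Li and Wu explain the obstacle to doing this for Euler–Poisson. The commutator of the boost
$$Z=x\,\partial_t+t\nabla$$
with a Riesz transform behaves like $|D|^{-1}\partial_t$, which is singular at frequency zero.

### 1.3 What is new

The contribution is the proof. We remove the obstacle just described with the inequality
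$$
\|ZRF\|_p\lesssim\|ZF\|_p+\|\partial_tF\|_p+t\|F\|_\infty\qquad(2<p<\infty) \tag{1.2}
$$
for Riesz-type operators $R$. It follows from a one-line identity. It yields a norm that is preserved by Riesz transforms and in which products gain a factor $\langle t\rangle^{-1}$.

The cubic term is then estimated by Hölder's inequality and the Leibniz rule, in the same way for all signs. No cubic phase appears. There is no second normal form, no time-dependent frequency cutoff and no modified energy. Lemmas 2 and 4 and Step 5 below replace Sections 6 and 7 of [LW].

The combination of a normal form with boosts comes from [OTT]. The relation between $Z$ and the weight on the profile is familiar from the work of Hayashi and Naumkin, for example [HN]. The boost is used for one-dimensional Euler–Poisson in [GHZ]. From [LW] we take the use of exponents slightly above and below $2$, and the form of the energy inequality. The elementary bounds (2.3) and Lemma 3 also appear there and are proved again here.

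We use without proof only basic Fourier analysis and the four standard facts below.

## 2. Notation and linear estimates

Implicit constants may depend on $\delta,N,N'$. Set
$$
p=2+\delta,\qquad q=1/\delta,\qquad \frac1r=\frac1p+\frac1q,\qquad w=\langle t\rangle+|x|,\qquad \|g\|_Y=\|\langle x\rangle\Lambda^2g\|_p .
$$
Then $0<1-2/p<\delta$ and $0<2/r-1<2\delta$. By Hölder's inequality,
$$\|g\|_1\lesssim\|\langle x\rangle g\|_r,\qquad \|g\|_{H^2}\lesssim\|g\|_Y.$$

We use the inhomogeneous Littlewood–Paley decomposition $g=\sum_Mg_M$, where $g_M=P_Mg$ and $M=1,2,4,\dots$. Here $P_1=\varphi(D)$ and $P_M=\varphi(D/M)-\varphi(2D/M)$ for $M\geq2$. The function $\varphi$ is smooth and radial, equals $1$ on $|\xi|\le1$, and is supported in $|\xi|\le2$.

A *Riesz-type operator* is a multiplier $R=m(D)$ with $|\partial^\alpha m(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$.

### Standard facts

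**(F1)** (Mikhlin; Stein [St].) Riesz-type operators are bounded on $L^k$ for $1<k<\infty$. Moreover, $\||x|^\beta Rg\|_k\lesssim\||x|^\beta g\|_k$ if $-2/k<\beta<2-2/k$. We use $\beta=1$, which is allowed when $k>2$.

**(F2)** (Linear dispersion; see [IP, §2] or [Z, §3.1].)
$$\|e^{it\Lambda}g_M\|_\infty\lesssim M^2\langle t\rangle^{-1}\|g_M\|_1.$$

**(F3)** (Kato–Ponce [KP].) For $s>0$,
$$\|\Lambda^s(FG)-F\Lambda^sG\|_2\lesssim\|\nabla F\|_\infty\|G\|_{H^{s-1}}+\|F\|_{H^s}\|G\|_\infty .$$

**(F4)** (Kato [Ka].) Let $s>2$, and let $A_j(U)$ be symmetric matrices that are affine in $U$. Let $\Phi:H^s\to H^s$ be Lipschitz on bounded subsets of $H^s$, for both the $H^s$ and the $L^2$ norm. For data in $H^s(\mathbb R^2)$, the system $\partial_tU+\sum_j A_j(U)\partial_jU=\Phi(U)$ has a unique local solution in $C_tH^s$. The solution continues as long as its $H^s$ norm stays bounded.

### Elementary estimates

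Let $\rho$ be one of $1,\langle x\rangle,w$. Suppose $|\partial^\alpha\sigma|\lesssim_\alpha\langle\xi\rangle^{s-|\alpha|}$ and $1\le k\le\ell\le\infty$. Since $\rho(x)\le(1+|y|)\rho(x-y)$, Young's inequality gives the weighted Bernstein inequalities
$$
\|\rho\,\sigma(D)g_M\|_\ell\lesssim M^{s+2/k-2/\ell}\|\rho g_M\|_k,\qquad \|\rho g_M\|_k\lesssim\|\rho g\|_k . \tag{2.1}
$$
We use these freely. Differentiating on the Fourier side gives
$$
x\,e^{-it\Lambda}=e^{-it\Lambda}(x+tD\Lambda^{-1}). \tag{2.2}
$$

The kernel $K$ of $e^{it\Lambda}\varphi(D/2M)$ satisfies $\|K\|_1\lesssim\|\hat K\|_2^{1/2}\|\Delta\hat K\|_2^{1/2}\lesssim M\langle t\rangle$. Interpolating with the $L^2$ bound, we get
$$
\|e^{\pm it\Lambda}g\|_k\lesssim(M\langle t\rangle)^{|1-2/k|}\|g\|_k\qquad\text{if }\operatorname{supp}\hat g\subset\{|\xi|\le2M\}. \tag{2.3}
$$
Multiplication by $x$ does not enlarge Fourier supports. Hence (2.2) and (2.3) imply
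$$
\|\langle x\rangle e^{-it\Lambda}g_M\|_k\lesssim(M\langle t\rangle)^{|1-2/k|}\|wg_M\|_k, \tag{2.4}
$$
$$
\|we^{it\Lambda}g_M\|_q\lesssim\langle t\rangle\|e^{it\Lambda}g_M\|_q+\langle t\rangle^{\delta}M^{-1}\|g\|_Y. \tag{2.5}
$$
For (2.5) we used $\|e^{it\Lambda}(xg_M)\|_q\lesssim M^{2/p}(M\langle t\rangle)^{1-2/p}M^{-2}\|g\|_Y$.

**Lemma 1.** *Let $\|g\|_W=\sum_MM^{3+\delta}\|\langle x\rangle g_M\|_r$. For every Riesz-type operator $R$,*
$$
[e^{it\Lambda}Rg]_t\lesssim\|g\|_W,\qquad [Rg]_t\lesssim\sup_MM^3\|wg_M\|_2 .
$$

*Proof.* We have $\||D|^\delta\Lambda Rg_M\|_\infty\lesssim M^{1+\delta}\|g_M\|_\infty$. For $M=1$ this follows by summing over the annuli $|\xi|\sim2^{-n}$, each of which contributes $O(2^{-n\delta})$. Together with (F1), this gives
$$
[Rg]_t\lesssim\sum_M\Big(\langle t\rangle M^{1+\delta}\|g_M\|_\infty+\langle t\rangle^{1-2\delta}M\|g_M\|_q+M^2\|\langle x\rangle e^{-it\Lambda}g_M\|_p\Big).
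$$
By (2.1) and (2.4) with $k=2$, each summand is $\lesssim M^{2+\delta}\|wg_M\|_2$. This proves the second bound.

For the first bound, replace $g$ by $e^{it\Lambda}g$. Interpolating (F2) with $\|e^{it\Lambda}g_M\|_2\lesssim M\|g_M\|_1$ gives $\|e^{it\Lambda}g_M\|_q\lesssim M^2\langle t\rangle^{-1+2\delta}\|g_M\|_1$. So each summand is $\lesssim M^{3+\delta}\|\langle x\rangle g_M\|_r$. ∎

## 3. An algebra preserved by Riesz transforms

For $F\in C^1_tH^7$, define at each time $t\ge0$
$$
\|F\|_A=\sup_M\big(M^{8-\delta}\|F_M\|_p+M\|wF_M\|_q\big),\qquad 
\|F\|_*=\|F\|_A+\|\partial_tF\|_p+\|ZF\|_p .
$$
Both norms are invariant under complex conjugation. By (2.1),
$$
\langle t\rangle\|F\|_\infty\le\sum_M\|wF_M\|_\infty\lesssim\sum_MM^{2\delta-1}\|F\|_A\lesssim\|F\|_A. \tag{3.1}
$$

**Lemma 2.**

(a) *If $R$ is of Riesz type, then $\|RF\|_A\lesssim\|F\|_A$ and $\|RF\|_*\lesssim\|F\|_*$.*

(b) *We have $\|FG\|_*\lesssim\langle t\rangle^{-1}\|F\|_*\|G\|_*$ and $\|w\Lambda(FG)\|_p\lesssim\|F\|_A\|G\|_A$.*

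*Proof.* (a) By (F1) and (3.1), it suffices to prove (1.2). We have
$$ZRF=RZF+[x,R]\,\partial_tF .$$
The commutator $[x,R]$ has two properties. First, $\|[x,R]g\|_p\lesssim\|xg\|_p$ by (F1). Second, its symbol is $i\nabla m$, so $[x,R]\partial_j$ is of Riesz type and is bounded on $L^p$.

Let $\theta=x/\langle x\rangle^2$. Since $\theta\cdot x=1-\langle x\rangle^{-2}$ and $\operatorname{div}\theta=2\langle x\rangle^{-4}$,
$$
\partial_tF=\Big(\theta\cdot ZF+\langle x\rangle^{-2}\partial_tF+2t\langle x\rangle^{-4}F\Big)-t\operatorname{div}(\theta F).
$$
Apply the first property to the bracket and the second to the divergence. This gives
$$
\|[x,R]\partial_tF\|_p\lesssim\|ZF\|_p+\|\partial_tF\|_p+t\|\langle x\rangle^{-1}F\|_p .
$$
Since $\langle x\rangle^{-1}\in L^p(\mathbb R^2)$, (1.2) follows.

(b) The term $P_M(F_{M_1}G_{M_2})$ vanishes unless $\max(M_1,M_2)\gtrsim M$. Put the factor of lower frequency in $L^\infty$ and sum, using (3.1). We obtain
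$$
M^{8-\delta}\|w(FG)_M\|_p+\langle t\rangle M\|w(FG)_M\|_q\lesssim\|F\|_A\|G\|_A .
$$
This gives the second claim, and also $\|FG\|_A\lesssim\langle t\rangle^{-1}\|F\|_A\|G\|_A$. The bounds for $\partial_t(FG)$ and $Z(FG)$ follow from the Leibniz rule and (3.1). ∎

## 4. The normal form operator

For signs $\iota_1,\iota_2\in\{\pm1\}$, let
$$\phi(\xi,\eta)=\iota_1\langle\xi\rangle+\iota_2\langle\eta\rangle-\langle\xi+\eta\rangle.$$

**Lemma 3.** *The function $\phi$ never vanishes, and for every $\alpha$,*
$$|\partial^\alpha(1/\phi)|\lesssim_\alpha\mu:=\min(\langle\xi\rangle,\langle\eta\rangle,\langle\xi+\eta\rangle).$$

*Proof.* The case $\iota_1=\iota_2=-1$ is clear. The other cases reduce to $\iota_1=\iota_2=1$ by permuting $\xi,\eta,-\xi-\eta$ and changing the sign of $\phi$.

Let $\zeta=\xi+\eta$, and let $n(\xi)=(1,\xi)/\langle\xi\rangle$, a unit vector in $\mathbb R^3$. Take the inner product of $\langle\xi\rangle n(\xi)+\langle\eta\rangle n(\eta)=(2,\zeta)$ with $n(\zeta)$. This gives
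$$
\phi=\frac1{\langle\zeta\rangle}+\frac{\langle\xi\rangle}2|n(\xi)-n(\zeta)|^2+\frac{\langle\eta\rangle}2|n(\eta)-n(\zeta)|^2 .
$$
Since $|n(\xi)-n(\zeta)|^2=(\langle\xi\rangle^{-1}-\langle\zeta\rangle^{-1})^2+|\nabla_\xi\phi|^2$, it follows that
$$
\phi\ge\frac1{2\langle\xi\rangle}+\frac{\langle\xi\rangle}2|\nabla_\xi\phi|^2\ge|\nabla_\xi\phi|,
$$
and likewise for $\eta$. Thus $\phi\ge1/(2\mu)$ and $|\nabla\phi|\lesssim\phi$. Derivatives of $\phi$ of order at least two are $O(1/\mu)$, hence also $O(\phi)$. Therefore $|\partial^\alpha(1/\phi)|\lesssim1/\phi\le2\mu$. ∎

Let $S(F,G)$ be the bilinear multiplier with symbol $\langle\xi+\eta\rangle/(i\phi)$. Here $\xi,\eta$ are the frequencies of $F,G$, and the symbol $1$ corresponds to the product $FG$.

Write $M_+=\max(M_1,M_2)$ and $M_-=\min(M_1,M_2)$. For $j\in\{0,1\}$ we have
$$
P_MS(\Lambda^jF_{M_1},G_{M_2})(x)=\iint K(y,z)\,F_{M_1}(x-y)\,G_{M_2}(x-z)\,dy\,dz, \tag{4.1}
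$$
where
$$
\iint(1+|y|+|z|)\,|K|\,dy\,dz\lesssim MM_+^{1+j}M_-^2 . \tag{4.2}
$$
Indeed, take for $\hat K$ the symbol of $P_MS(\Lambda^j\cdot,\cdot)$ multiplied by $\varphi(\xi/2M_1)\varphi(\eta/2M_2)$. By Lemma 3, this function and all its derivatives are $O(MM_+^jM_-)$. Its support has measure $O(M_+^2M_-^2)$. By Cauchy–Schwarz, the left side of (4.2) is $\lesssim\|\hat K\|_{H^4(\mathbb R^4)}$, which proves (4.2).

Note also that (4.1) vanishes unless $M\lesssim M_+\lesssim MM_-$.

**Lemma 4.** *Let $V=S(\Lambda^jF,G)$ or $V=S(F,\Lambda^jG)$, with $j\in\{0,1\}$. Then*
$$
\|wV_M\|_r\lesssim M^{-4+\delta}\|F\|_A\|G\|_A,\qquad 
\|ZV_M\|_r\lesssim M^3\langle t\rangle^{-1/3}\|F\|_*\|G\|_* .
$$

*Proof.* By symmetry it suffices to treat the first form of $V$. In (4.1), put the factor of higher frequency in $L^p$. Put the other factor, together with the weight, in $L^q$. The first bound follows because
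$$
\sum_{M_+\gtrsim M}\ \sum_{M_-\le M_+}MM_+^2M_-^2\cdot M_+^{-8+\delta}M_-^{-1}\lesssim M^{-4+\delta}.
$$

For the second bound, apply $Z$ to (4.1). Use the Leibniz rule and the identity
$$
Z\big(F(\cdot-y)\big)=(ZF)(\cdot-y)+y\,(\partial_tF)(\cdot-y).
$$
The factors $y$ and $z$ are absorbed by (4.2).

Put the differentiated factor in $L^p$. Since $ZP_{M_1}=P_{M_1}Z+[x,P_{M_1}]\partial_t$, and $[x,P_{M_1}]$ is bounded on $L^p$ uniformly in $M_1$,
$$\|ZF_{M_1}\|_p+\|\partial_tF_{M_1}\|_p\lesssim\|F\|_*.$$
Put the other factor in $L^q$. The two parts of the $A$-norm give
$$
\|G_{M_2}\|_q\lesssim\min\big(\langle t\rangle^{-1}M_2^{-1},\,M_2^{-7}\big)\|G\|_A\le\langle t\rangle^{-1/3}M_-^{-5}\|G\|_A .
$$
The same estimates hold with $F$ and $G$ exchanged. Finally,
$$
\sum_{M_-}\ \sum_{M_+\lesssim MM_-}MM_+^2M_-^2\cdot M_-^{-5}\lesssim M^3 .\qquad∎
$$

## 5. Local theory

Write $g^{+1}=g$ and $g^{-1}=\bar g$. The nonlinearity in (1.1) is a finite sum
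$$
\mathcal N=\sum R(a_1a_2),\qquad a_j=(R_jh)^{\iota_j}, \tag{5.1}
$$
where the Riesz-type operators $R,R_1,R_2$ and the signs vary from term to term. We write $f=e^{-it\Lambda}h$ for the profile.

**Lemma 5.** *Let $s\ge8$ and $h_0\in H^s$.*

(a) *Equation (1.1) has a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$. It continues as long as its $H^s$ norm is bounded, and*
$$
\|h(t)\|_{H^s}\le\|h_0\|_{H^s}\exp\Big(C_s\int_0^t\||D|^\delta\Lambda h(t')\|_\infty\,dt'\Big). \tag{5.2}
$$

(b) *If also $h_0\in Y$, then $f$ is continuous with values in $Y$.*

*Proof.* (a) Let $E=\nabla\psi=-\nabla|D|^{-1}\Lambda^{-1}\operatorname{Re}h$ and $U=(u,v,E)$. Then $\|U\|_{H^s}=\|h\|_{H^s}$. With $\Pi=\nabla\Delta^{-1}\operatorname{div}$, equation (1.1) is equivalent to
$$
\begin{aligned}
\partial_tu+v\cdot\nabla u+(1+u)\operatorname{div}v&=0,\\
\partial_tv+v\cdot\nabla v+(1+u)\nabla u&=E,\\
\partial_tE&=-\Pi(v+uv),
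\end{aligned}
$$
under the constraints $E=\Pi E$, $\operatorname{div}E=u$ and $\operatorname{curl}v=0$. The first two constraints clearly propagate. So does the third, since $\Omega=\operatorname{curl}v$ solves $\partial_t\Omega+\operatorname{div}(\Omega v)=0$. Thus (F4) gives existence, uniqueness and continuation.

Apply $\Lambda^s$ to the system and pair with $\Lambda^sU$; the usual mollification justifies the computation. The linear terms cancel. Put
$$\gamma=\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla v\|_\infty,\qquad e=\Lambda^sE.$$
By (F3), up to an error $O(\gamma\|U\|_{H^s}^2)$, the nonlinear terms equal
$$
\int\Big(\tfrac12\,v\cdot\nabla\big(|\Lambda^su|^2+|\Lambda^sv|^2\big)+u\operatorname{div}(\Lambda^su\,\Lambda^sv)+(v\cdot e)\operatorname{div}e\Big)dx .
$$
Since $e$ is curl-free, $e\operatorname{div}e=\operatorname{div}(e\otimes e)-\frac12\nabla|e|^2$. Integration by parts therefore bounds this integral by $C\gamma\|U\|_{H^s}^2$.

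Finally, each dyadic annulus $|\xi|\sim\lambda\in2^{\mathbb Z}$ contributes at most $C\min(\lambda^{1-\delta},\lambda^{-\delta})\||D|^\delta\Lambda h\|_\infty$ to $\gamma$. Summing in $\lambda$ and applying Gronwall's inequality gives (5.2).

(b) Fix a compact interval $[0,T]$ of existence. In this part, constants may depend on $T$ and $h$.

Expand each product in (5.1) into Littlewood–Paley pieces. In the factor of lower frequency (the second, in case of a tie), replace $h$ by $e^{it\Lambda}g$. This defines a real-linear operator $g\mapsto\mathcal N_tg$, and
$$\partial_tf=\mathcal L_tf,\qquad \mathcal L_t=e^{-it\Lambda}\Lambda\mathcal N_t .$$
By (2.1), (2.5) and (F1),
$$
\sum_M\|Re^{it\Lambda}g_M\|_\infty\lesssim\|g\|_{H^2},\qquad \sum_M\|wRe^{it\Lambda}g_M\|_\infty\lesssim\|g\|_Y .
$$
The factor of higher frequency is bounded in $H^8$, so
$$
\|P_M\mathcal N_tg\|_2\lesssim M^{-8}\|g\|_{H^2},\qquad \|wP_M\mathcal N_tg\|_p\lesssim M^{-7}\|g\|_Y .
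$$
By (2.4), $\mathcal L_t$ is uniformly bounded on both $H^2$ and $Y$.

The Picard iterates for the linear equation $\partial_tg=\mathcal L_tg$, $g(0)=h_0$, therefore converge to $f$ in $C_tH^2$ and are bounded by $e^{Ct}\|h_0\|_Y$ in $Y$. By Fatou's lemma, $f$ is bounded in $Y$. The equation then shows that $f$ is Lipschitz in $Y$. ∎

## 6. Proof of the theorem

**Proposition 6.** *There are $\kappa_0\in(0,1)$ and $C_0\ge1$, independent of $T$, such that every solution $h\in C([0,T];H^N)$ with $h(0)=h_0$ and $\|h\|_{X_T}\le\kappa\le\kappa_0$ satisfies*
$$\|h\|_{X_T}\le C_0(\varepsilon+\kappa^2).$$

*Proof.* All times below lie in $[0,T]$.

**Step 1: energy.** Let $\nu=1-N'/N>0$. By (5.2),
$$
\|h(t)\|_{H^N}\lesssim\varepsilon\langle t\rangle^{C_N\kappa}. \tag{6.1}
$$
Choose $\kappa_0$ so that $C_N\kappa_0\le\min(\delta,\nu/200)$. Then (6.1) controls the $H^N$ part of the $X_T$ norm.

**Step 2: the algebra norm of $h$.** The hypothesis gives
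$$\|f\|_Y\lesssim\kappa,\qquad \|h_M\|_q\lesssim\kappa\langle t\rangle^{-1+2\delta}M^{-1},\qquad \|h_M\|_p\lesssim\kappa\langle t\rangle^\delta M^{-8+\delta}.$$
Hence, by (2.5),
$$
\|h\|_A\lesssim\kappa\langle t\rangle^{2\delta}. \tag{6.2}
$$
Lemma 2(b) and (F1) give $\|w\Lambda\mathcal N\|_p\lesssim\kappa^2\langle t\rangle^{4\delta}$. By (1.1) and (2.2),
$$
\partial_th=i\Lambda h+\Lambda\mathcal N,\qquad Zh=ie^{it\Lambda}(x\Lambda f)+x\Lambda\mathcal N .
$$
By (2.3), $\|e^{it\Lambda}(x\Lambda f_M)\|_p\lesssim\kappa(M\langle t\rangle)^\delta M^{-1}$, which is summable in $M$. Thus $\|h\|_*\lesssim\kappa\langle t\rangle^{4\delta}$.

The factors in (5.1) satisfy
$$(\partial_t-i\iota_j\Lambda)a_j=\Lambda b_j,\qquad b_j=(R_j\mathcal N)^{\iota_j}.$$
Lemma 2 now gives
$$
\|a_j\|_*\lesssim\kappa\langle t\rangle^{4\delta},\qquad \|b_j\|_*\lesssim\kappa^2\langle t\rangle^{-1+8\delta}. \tag{6.3}
$$

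**Step 3: the normal form.** For each term of (5.1), take $S$ with the corresponding signs and put
$$
B=S(a_1,a_2),\qquad \mathcal C=S(\Lambda b_1,a_2)+S(a_1,\Lambda b_2).
$$
By the definition of $S$, we have $(\partial_t-i\Lambda)B=\Lambda(a_1a_2)+\mathcal C$. Therefore
$$
f(t_2)-f(t_1)=\sum R\Big(e^{-it\Lambda}B\Big|_{t_1}^{t_2}-I(t_1,t_2)\Big),\qquad 
I(t_1,t_2)=\int_{t_1}^{t_2}e^{-it\Lambda}\mathcal C\,dt. \tag{6.4}
$$

**Step 4: the quadratic term.** We claim that
$$
\|B(0)\|_W\lesssim\kappa^2,\qquad \|wB_M(t)\|_2\lesssim\kappa^2M^{-3}. \tag{6.5}
$$
The first bound follows from Lemma 4 at $t=0$.

For the second, let $1/k=1/2-\delta$ and $\vartheta=2\delta/(1-2\delta)<1/13$. Since $N'\ge13/2$, interpolation gives
$$
\|P_{M_+}a_j\|_k\le\|P_{M_+}a_j\|_2^{1-\vartheta}\|P_{M_+}a_j\|_q^\vartheta\lesssim\kappa\langle t\rangle^{-2\delta}M_+^{-6}.
$$
By (6.2) and Lemma 2(a),
$$\|wP_{M_-}a_j\|_q\lesssim\kappa\langle t\rangle^{2\delta}M_-^{-1}.$$
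The powers of $\langle t\rangle$ cancel. Using (4.1) and (4.2) with $j=0$, we get
$$
\|wB_M\|_2\lesssim\kappa^2\sum_{M_+\gtrsim M}\ \sum_{M_-\le M_+}MM_+M_-^2\cdot M_+^{-6}M_-^{-1}\lesssim\kappa^2M^{-3}.
$$

**Step 5: the cubic term.** Let $\tau\ge1$ and $\tau-1\le t_1\le t_2\le2\tau-1$, and write $I=I(t_1,t_2)$. We claim that
$$
\|I\|_W\lesssim\kappa^3\tau^{-1/100}. \tag{6.6}
$$
On $[t_1,t_2]$, Lemma 4 and (6.3) give
$$
\|w\mathcal C_M\|_r\lesssim\kappa^3\tau^{-1+12\delta}M^{-4+\delta},\qquad 
\|Z\mathcal C_M\|_r\lesssim\kappa^3\tau^{-4/3+12\delta}M^3 .
$$
Integrating the first of these bounds and using (2.4), we obtain
$$
\|\langle x\rangle I_M\|_r\lesssim\kappa^3\tau^{14\delta}M^{3\delta}\cdot M^{-4}. \tag{6.7}
$$

To use the second bound, note that by (2.2),
$$
e^{-it\Lambda}ZG=\partial_t\big(e^{-it\Lambda}(xG)\big)+i\Lambda\big(xe^{-it\Lambda}G\big).
$$
Take $G=\mathcal C_M$, which lies in $C^1_tL^2$, and integrate in time. In the sense of distributions,
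$$
i\Lambda(xI_M)=\int_{t_1}^{t_2}e^{-it\Lambda}Z\mathcal C_M\,dt-e^{-it\Lambda}(x\mathcal C_M)\Big|_{t_1}^{t_2}.
$$
The operator $\Lambda^{-1}$ is bounded on $L^r$. Apply (2.3) to this identity and to the definition of $I_M$. We get
$$
\begin{aligned}
\|\langle x\rangle I_M\|_r&\lesssim(M\tau)^{2\delta}\sup_{[t_1,t_2]}\big(\tau\|Z\mathcal C_M\|_r+\|w\mathcal C_M\|_r\big)\\
&\lesssim\kappa^3\tau^{14\delta}M^{3\delta}\cdot\tau^{-1/3}M^3 .
\end{aligned} \tag{6.8}
$$

The geometric mean of (6.7) and (6.8), with weights $7/8$ and $1/8$, gives
$$
M^{3+\delta}\|\langle x\rangle I_M\|_r\lesssim\kappa^3\,\tau^{14\delta-1/24}\,M^{4\delta-1/8}.
$$
For $\delta\le1/500$ we have $14\delta-1/24<-1/100$ and $4\delta<1/8$. Summing in $M$ proves (6.6).

**Step 6: conclusion.** Summing (6.6) over $\tau=1,2,4,\dots$ gives $\|I(0,t)\|_W\lesssim\kappa^3$. By (6.4),
$$
h(t)=e^{it\Lambda}h_0+\sum\Big(RB(t)-e^{it\Lambda}R\big(B(0)+I(0,t)\big)\Big).
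$$
Lemma 1 and (6.5) then yield $[h(t)]_t\lesssim\varepsilon+\kappa^2$.

It remains to bound the $H^{N'}$ norm. Let $t_1,t_2$ be as in Step 5. Since $\|g\|_2\lesssim\|g\|_W$, (6.4)–(6.6) give
$$\|f(t_2)-f(t_1)\|_2\lesssim\kappa^2\tau^{-1/100}.$$
Interpolating with (6.1), we find
$$
\|f(t_2)-f(t_1)\|_{H^{N'}}\lesssim\big(\kappa^2\tau^{-1/100}\big)^\nu\big(\varepsilon\tau^{\nu/200}\big)^{1-\nu}\le(\varepsilon+\kappa^2)\,\tau^{-\nu/200}. \tag{6.9}
$$
Summing over dyadic $\tau$ gives $\|h(t)\|_{H^{N'}}\lesssim\varepsilon+\kappa^2$. ∎

**End of the proof of the theorem.** The hypothesis implies $h_0\in H^N\cap Y$. Let $h$ be the unique maximal solution given by Lemma 5(a). By Lemma 5(b) and Sobolev embedding, $T\mapsto\|h\|_{X_T}$ is finite and continuous on the interval of existence. Its value at $T=0$ is at most $\varepsilon$.

Put $\kappa=4C_0\varepsilon$, and choose $\varepsilon_0$ so small that $\kappa\le\kappa_0$ and $\kappa^2\le\varepsilon$. Proposition 6 improves the bound $\|h\|_{X_T}\le4C_0\varepsilon$ to $\|h\|_{X_T}\le2C_0\varepsilon$. By continuity, the latter bound holds throughout the interval of existence.

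By Lemma 5(a), the solution is global, and $\|h\|_{X_\infty}\le2C_0\varepsilon$. It lies in $C_t^1H^{N-1}$, so it is classical. Additional Sobolev regularity persists by (5.2). Finally, (6.9) shows that $f(t)=e^{-it\Lambda}h(t)$ is Cauchy in $H^{N'}$ as $t\to\infty$. ∎
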